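\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newtheorem*{namedinner}{\thmtitle}
\newenvironment{named}[1]{\def\thmtitle{#1}\begin{namedinner}}{\end{namedinner}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\title{What divides the number of tuples of group elements\\ with a given property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klyachko and Mkrtchyan attached an integer matrix to every first-order formula in the group language. They proved a divisibility theorem for the number of tuples satisfying the formula when the rank of this matrix is less than the number $m$ of free variables. We show that, whatever the rank, the number of such tuples in a finite group is divisible by the greatest common divisor of all minors of order $m$ and the order of the centraliser of the (non-isolated) coefficients. No better divisor can be read off from the matrix and this order. In particular, we prove the conjectures of Asai and Yoshida (1993) on the numbers of homomorphisms and crossed homomorphisms. For example, in a finite group $G$, the number of pairs with $x^n=y^n=(xy)^n=1$ is a multiple of $\GCD(|G|,n^2)$.
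\end{abstract}

\section{Introduction}

\begin{named}{Frobenius theorem \cite{Frob95}}
In a finite group $G$, the equation $x^n=1$ has a multiple of $\GCD(|G|,n)$ solutions.
\end{named}

\begin{named}{Solomon theorem \cite{Solo69}}
If a coefficient-free system has more unknowns than equations, then $|G|$ divides the number of its solutions in any group $G$.
\end{named}

Gordon and Rodriguez-Villegas \cite{GRV12} noticed that Solomon's conclusion needs only that the unknowns outnumber the rank of the exponent-sum matrix of the system. Klyachko and Mkrtchyan passed from systems to arbitrary first-order formulae $\varphi$ with coefficients. They defined a matrix $A(\varphi)$, with one column for each of the $m$ free variables, and singled out the non-isolated coefficients of $\varphi$ (see Section~1). Let $C$ be the centraliser of these coefficients.

\begin{named}{Klyachko--Mkrtchyan theorem \cite{KM14}}
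If $A(\varphi)$ has rank less than $m$, then $|C|$ divides the number of tuples satisfying $\varphi$.
\end{named}

For matrices of rank $m$, the best result known to us is the following one, which also contains the Frobenius theorem. For systems of equations it was obtained earlier in \cite{BKV19}. Here $\Delta_i$ is the greatest common divisor of the minors of order $i$ of $A(\varphi)$, with $\Delta_0=1$ and $0/0=0$.

\begin{named}{Brusyanskaya theorem \cite{Bru23}}
The number of tuples satisfying $\varphi$ is a multiple of $\GCD(C,\Delta_m/\Delta_{m-1})$.
\end{named}

Can the denominator be dropped? For systems of equations, this was asked in \cite{BKV19}. Even without coefficients, the question contains the first of the following two conjectures.

\begin{named}{Asai--Yoshida conjectures \cite{AsYo93}}
Let $F$ and $G$ be finite groups. Then $\GCD(|G|,|F/F'|)$ divides
\begin{itemize}
\item[\rm(a)] the number of homomorphisms $F\to G$;
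\item[\rm(b)] the number of crossed homomorphisms $F\to G$, for any action of $F$ on $G$.
\end{itemize}
\end{named}

Yoshida \cite{Yosh93} proved (a) for abelian $F$. Both conjectures reduce to the case of (b) in which $F$ is an abelian $p$-group and $G$ is a $p$-group. This case was settled for cyclic $F$ by P.~Hall \cite{Hall36}, for abelian $G$ in \cite{AsTa99}, and for $F$ of rank two and dihedral, semidihedral or generalised quaternion $G$ in \cite{ANT03}. Recently, Khudyakov \cite{Khud25} settled it when $F$ is the direct product of a cyclic group and a group of exponent dividing $p^2$, and also when every nonabelian subgroup of $G$ has an elementary abelian centre. As far as we know, both conjectures have remained open in general.

We prove that the denominator can be dropped for every formula over every group, and that both conjectures are true. Take, for instance, the system $x^8=y^8=(xy)^8=1$ in a finite group $G$. Here $\Delta_1=8$ and $\Delta_2=64$. The Klyachko--Mkrtchyan theorem does not apply, the Brusyanskaya theorem gives the divisor $\GCD(|G|,8)$, and the results of \cite{Khud25} give $\GCD(|G|,32)$. Our theorem gives $\GCD(|G|,64)$, which is the exact number of solutions in a cyclic group of order $64$.

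In Section~1, we state the main theorem and derive corollaries, which answer all four open questions of \cite{BKV19}. The examples in Section~2 show, among other things, that the theorem is optimal. In Section~3, we reduce it to a statement about $p$-groups, following ideas of \cite{KM14}, \cite{KM17}, \cite{Bru23}, and \cite{Khud25}. The new argument is in Section~4, which can be read independently. The proofs use only textbook facts.

\smallskip
\noindent{\bf Notation.}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The symbols $|X|$, $\gp X$, and $C(X)$ stand for the cardinality of $X$, the subgroup it generates, and its centraliser; $F'$ is the commutator subgroup of $F$. Groups may be infinite, and divisibility is that of cardinals. As in \cite{BKV19}, for a group $H$ and a positive integer $n$, we let $\GCD(H,n)$ be the least common multiple of those orders of subgroups of $H$ which divide $n$, and we put $\GCD(H,0)=|H|$. For finite $H$, this is just $\GCD(|H|,n)$. For a finitely generated abelian group $M$, we put $\ord M=|M|$ if $M$ is finite, and $\ord M=0$ otherwise. If $F$ acts on a group $B$ on the right by automorphisms, a \emph{crossed homomorphism} is a map $\delta\colon F\to B$ with $\delta(ff')=\delta(f)^{f'}\delta(f')$. Equivalently, $f\mapsto f\delta(f)$ is a homomorphism $F\to F\ltimes B$.

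\section{Main theorem}

Fix a group $G$. By a \emph{formula} we mean a first-order formula built from multiplication, inversion, and constants from $G$, called \emph{coefficients}. Infinite conjunctions and disjunctions may be allowed too; the proofs do not change. Let $\varphi$ be a formula with free variables $x_1,\dots,x_m$, where $m\ge1$, none of which is also used as a bound variable. The tuples in $G^m$ satisfying $\varphi$ are its \emph{solutions}. We recall the definitions of \cite{KM14}.

Put every atomic subformula in the form $u=1$. A bound variable $t$ is \emph{isolating} if each of its occurrences in the words $u$ lies in a subword $t^{-1}gt$ with $g\in G$. We call these subwords the \emph{blocks} of the isolating variable $t$. A coefficient is \emph{isolated} if it appears only as the middle letter of blocks. Let $S$ be the subgroup generated by the non-isolated coefficients, and let $C=C(S)$.

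Up to a cyclic permutation, a word $u$ involving bound variables is a product
\begin{equation}\label{atom}
v_1(y_1)\,w_1\cdots v_k(y_k)\,w_k .
\end{equation}
Here each $w_i$ is a possibly empty word in free variables and non-isolated coefficients. Each $v_i(y_i)$ is either a letter $y_i^{\pm1}$, where $y_i$ is a non-isolating bound variable, or a block of an isolating variable $y_i$. The \emph{graph} $\Gamma(\varphi)$ has the bound variables as its vertices. Every factor $w_i$ of every word \eqref{atom} contributes an edge from $y_i$ to $y_{i+1}$, where $y_{k+1}=y_1$. This edge is labelled by the vector of exponent sums of $x_1,\dots,x_m$ in $w_i$. (Loops with zero labels are deleted in \cite{KM14}; they affect nothing below.)

The \emph{matrix} $A(\varphi)$ has rows of two kinds:
\begin{itemize}
\item for each cycle from a generating set of the first homology group of $\Gamma(\varphi)$, the sum of the labels along this cycle, with signs given by the orientation;
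\item for each atomic subformula without bound variables, its vector of exponent sums.
\end{itemize}
The subgroup $R\subseteq\Z^m$ generated by the rows does not depend on the choice of cycles. Let $\Delta(\varphi)=\Delta_m$ be the greatest common divisor of the minors of order $m$ of $A(\varphi)$, and zero if there are no such minors. By the Smith normal form,
\[
\Delta(\varphi)=\ord(\Z^m/R).
\]

\begin{named}{Main theorem}
For any formula $\varphi$ over any group, the number of solutions is divisible by $\GCD(C,\Delta(\varphi))$, where $C$ is the centraliser of the non-isolated coefficients of $\varphi$.
\end{named}

The case $\Delta(\varphi)=0$ is the Klyachko--Mkrtchyan theorem. If $\Delta(\varphi)\neq0$, then the number $\Delta_m/\Delta_{m-1}$ in the Brusyanskaya theorem is the exponent of the finite group $\Z^m/R$, whereas $\Delta(\varphi)$ is its order.

A conjunction of equations has no bound variables, so we obtain the answer to Question~1 of \cite{BKV19}. (We use the numbering of the arXiv version.)

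\begin{corollary}
The number of solutions to a system of equations in $m$ unknowns over a group is divisible by $\GCD(C,\Delta_m)$. Here $C$ is the centraliser of the coefficients and $\Delta_m$ is the greatest common divisor of the minors of order $m$ of the exponent-sum matrix.
\end{corollary}

We shall deduce the main theorem from a statement about sets of homomorphisms.

\begin{named}{Divisibility theorem}
Let $\deg\colon F\to M$ be an epimorphism of a group $F$ onto a finitely generated abelian group $M$, and let $H$ be a subgroup of a group $G$. Suppose that a set $\Phi$ of homomorphisms $F\to G$ has two properties.
\begin{itemize}
\item[\rm I.] If $\alpha\in\Phi$ and $h\in H$, then the homomorphism $f\mapsto\alpha(f)^h$ lies in $\Phi$.
\item[\rm II.] If $\alpha\in\Phi$, and a homomorphism $\beta\colon F\to G$ agrees with $\alpha$ on $\ker\deg$ and satisfies $\beta(f)\in\alpha(f)H$ for all $f\in F$, then $\beta\in\Phi$.
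\end{itemize}
Then $|\Phi|$ is divisible by $\GCD(H,\ord M)$.
\end{named}

This was proved for $M=\Z$ in \cite{KM17} and for cyclic $M$ in \cite{BKV19}. Khudyakov \cite{Khud25} showed that it holds for a given $M$ precisely when the conjecture on crossed homomorphisms holds for $M$. Our contribution is to prove it unconditionally.

The next corollary contains both Asai--Yoshida conjectures and answers Question~4 of \cite{BKV19}.

\begin{corollary}\label{crossed}
If a finitely generated group $F$ acts on a group $B$ by automorphisms, then the number of crossed homomorphisms $F\to B$ is divisible by $\GCD(B,\ord(F/F'))$. In particular, so is $|\Hom(F,B)|$.
\end{corollary}

\begin{proof}
Take $M=F/F'$, $G=F\ltimes B$, and $H=B$. Let $\Phi$ consist of the homomorphisms $\alpha\colon F\to G$ with $\alpha(f)\in fB$ for all $f$. Properties I and II are clear. The trivial action gives the last assertion.
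\end{proof}

Questions 2 and 3 of \cite{BKV19} are answered by the two remaining corollaries. We derive them in the same way as their weaker versions were derived there.

\begin{corollary}
Consider a system of conditions $u_i(x_1,\dots,x_m)\in H_ig_iH_i$, $i\in I$, where the $u_i$ are words with coefficients in $G$, the $H_i$ are subgroups of $G$, and $g_i\in G$. Let $J\subseteq I$, and let $R\subseteq\Z^m$ be generated by the exponent-sum vectors of the words $u_j$, $j\in J$. Let $H$ consist of the elements of $G$ that centralise the coefficients of all $u_i$, normalise $H_jg_jH_j$ for $j\in J$, and belong to $H_i$ for $i\notin J$. Then the number of solutions is divisible by $\GCD(H,\ord(\Z^m/R))$.
\end{corollary}

\begin{proof}
Let $F$ be the free product of the subgroup generated by the coefficients and the free group on $x_1,\dots,x_m$. Exponent sums define $\deg\colon F\to\Z^m/R$. Solutions correspond to the homomorphisms $F\to G$ that fix the coefficients and send each $u_i$ into $H_ig_iH_i$. Property I holds because $H$ normalises all these double cosets and centralises the coefficients. In Property II, $\beta$ agrees with $\alpha$ on the coefficients and on $u_j$ for $j\in J$, while $\beta(u_i)\in\alpha(u_i)H_i$ for $i\notin J$.
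\end{proof}

\begin{corollary}
Let $G$ be a group of units of an associative ring. Consider a system of equations, each saying that a sum of monomials is zero; a monomial is a product of coefficients from the ring and letters $x_1^{\pm1},\dots,x_m^{\pm1}$. Let $R\subseteq\Z^m$ be generated by the differences of the exponent-sum vectors of monomials from the same equation. Let $H$ be the centraliser of the coefficients in $G$. Then the number of solutions in $G^m$ is divisible by $\GCD(H,\ord(\Z^m/R))$.
\end{corollary}

\begin{proof}
Let $F$ be free on $x_1,\dots,x_m$, let $\deg\colon F\to\Z^m/R$ be the natural map, and identify solutions with homomorphisms $F\to G$. Property I is clear. For $\alpha$ and $\beta$ as in Property II, the element $d(f)=\alpha(f)^{-1}\beta(f)$ depends only on $\deg f$ and commutes with the coefficients. By induction on length, the value of a monomial at $\beta$ is its value at $\alpha$ times $d(f)$, where $f$ is the monomial with its coefficients erased. So passing from $\alpha$ to $\beta$ multiplies the left-hand side of each equation by a unit.
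\end{proof}

\section{Examples}

\begin{example}
{\sl In a finite group $G$, the number of $m$-tuples that generate a subgroup of exponent dividing $n$ is a multiple of $\GCD(|G|,n^m)$.} These tuples correspond to the homomorphisms to $G$ from the free Burnside group of rank $m$ and exponent $n$. The abelianisation of that group is $(\Z/n\Z)^m$, so Corollary~\ref{crossed} applies.
\end{example}

\begin{example}
{\sl In a finite group $G$, the number of pairs of noncommuting elements $x,y$ such that $x^n$ is conjugate to $y^n$ and $(xy)^n$ is a commutator is a multiple of $\GCD(|G|,n^2)$.} Indeed, the formula is
\[
\exists q\,\exists z\,\exists t\ \bigl(q^{-1}x^nq\,y^{-n}=1\ \wedge\ [z,t](xy)^{-n}=1\ \wedge\ [x,y]\ne1\bigr).
\]
Its graph has loops labelled $(n,0)$ and $(0,-n)$ at $q$, and the only other nonzero label is $(-n,-n)$. Hence $R=n\Z^2$ and $\Delta(\varphi)=n^2$. The Brusyanskaya theorem gives only $\GCD(|G|,n)$ here.
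\end{example}

Could a finer invariant of the matrix give a larger divisor, at least for some orders of $C$? The last example shows that it could not.

\begin{example}
{\sl For every integer matrix $A$ with $m$ columns and every positive integer $n$, there are a finite group and a formula $\varphi$ over it such that the rows of $A(\varphi)$ and of $A$ generate the same subgroup $R\subseteq\Z^m$, $|C|=n$, and the number of solutions is exactly $\GCD(n,\Delta(\varphi))$.}

Put $M=\Z^m/R$ and $\Delta=\ord M$. Choose words $w_j(x_1,\dots,x_m)$ whose exponent-sum vectors are the rows of $A$. Write $n=n_1n_2$, where $n_1$ is the product of those maximal prime-power divisors of $n$ which divide $\Delta$. For each prime $p$ dividing $n_2$, the group $M$ is finite and the order of its Sylow $p$-subgroup divides $n_2$. Therefore, the system $\bigwedge_j(w_j=1)$ has exactly
\[
|\Hom(M,\Z/n_2\Z)|=\GCD(n_2,\Delta)
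\]
solutions in $\Z/n_2\Z$. If $n_1=1$, we are done.

If $n_1>1$, take $G=S_{n_1+1}\times\Z/n_2\Z$. In the symmetric group, consider the cycle $g=(1,2,\dots,n_1)$, the transposition $\tau=(n_1,n_1+1)$, and the elements $h=g^\tau$ and $b_j=w_j(\tau,\dots,\tau)$. Let $\varphi$ be
\[
\exists q\ \Bigl(g^q=g\ \wedge\ \bigwedge_i\bigl(g^{x_i}=h^q\ \wedge\ g^{x_1x_i}=g\bigr)\ \wedge\ \bigwedge_j\bigl(w_j(x_1,\dots,x_m)=b_j^q\bigr)\Bigr).
\]
The variable $q$ is isolating, and $g$ is the only nontrivial non-isolated coefficient. So $C=\gp g\times\Z/n_2\Z$ has order $n$. The nonzero rows of $A(\varphi)$ are those of $A$, up to sign.

On the cyclic components of the $x_i$, the formula imposes only the equations $w_j=1$. On the symmetric components, it says that $q\in\gp g$ and that conjugation by each $x_i$ interchanges $g$ and $h^q$; the conditions with $b_j$ will then hold automatically. Indeed, $\tau^q$ interchanges $g$ and $h^q$, and the centralisers $\gp g$ and $\gp{h^q}$ intersect trivially, so $x_1=\dots=x_m=\tau^q$. There are $n_1$ different transpositions $\tau^q$. Thus $\varphi$ has $n_1\GCD(n_2,\Delta)=\GCD(n,\Delta)$ solutions.
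\end{example}

\section{Proof of the main theorem}

Let $F$ be the free product of $S$ and the free group on $x_1,\dots,x_m$, and put $M=\Z^m/R$. Define $\deg\colon F\to M$ by taking exponent sums; in particular, $\deg S=0$. For $a\in G^m$, let $\alpha_a\colon F\to G$ be the homomorphism that is the identity on $S$ and sends $x_j$ to $a_j$.

The first lemma is a version of the substitution argument of \cite{KM14} and \cite{Bru23} that needs no rewriting of the formula.

\begin{lemma}\label{formula}
Suppose that $a,b\in G^m$, $c\in C$, and $\alpha_b(f)=\alpha_a(f)^c$ for all $f\in\ker\deg$. Then $a$ is a solution of $\varphi$ if and only if $b$ is.
\end{lemma}

\begin{proof}
Choose a base vertex in each component of $\Gamma(\varphi)$. For a bound variable $y$, the signed sum of the labels along a path from the base vertex to $y$ is well defined modulo $R$. Let $f_y\in F$ have this sum as its degree. Then $f_ywf_{y'}^{-1}\in\ker\deg$ whenever a factor $w$ in \eqref{atom} gives an edge from $y$ to $y'$. Also, $f_ysf_y^{-1}\in\ker\deg$ for $s\in S$. Define $c_y\in G$ by
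\[
\alpha_b(f_y)=c^{-1}\alpha_a(f_y)\,c_y .
\]
Applying the hypothesis to these two kinds of elements of $\ker\deg$, we obtain
\begin{equation}\label{edge}
\alpha_b(w)=c_y^{-1}\alpha_a(w)\,c_{y'}
\end{equation}
and $s=c_y^{-1}sc_y$. Let $\sigma_y$ be the following permutation of $G$:
\[
\sigma_y(g)=gc_y\ \text{ if $y$ is isolating},\qquad \sigma_y(g)=c_y^{-1}gc_y\ \text{ otherwise}.
\]
In both cases, every factor $v(y)$ in \eqref{atom} satisfies $v(\sigma_y(g))=c_y^{-1}v(g)c_y$.

Now compare two assignments. The first gives the free variables the values $a$ and each bound variable $y$ an arbitrary value $g_y$. The second gives them the values $b$ and $\sigma_y(g_y)$. By \eqref{edge}, the second value of a word \eqref{atom} is its first value conjugated by $c_{y_1}$. A word $u$ without bound variables lies in $\ker\deg$, so its two values are conjugate by $c$. Hence each atomic subformula has the same truth value under both assignments. Since the maps $\sigma_y$ are bijections, induction extends this to all subformulae, including $\varphi$ itself.
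\end{proof}

Put $H=C$ and $\Phi=\{\alpha_a\;;\;a\text{ is a solution of }\varphi\}$. Conjugating $\alpha_a$ by $c\in C$ gives $\alpha_b$ with $b_j=a_j^c$, so Lemma~\ref{formula} yields Property~I. A homomorphism that agrees with $\alpha_a$ on $\ker\deg\supseteq S$ is of the form $\alpha_b$, so Lemma~\ref{formula} with $c=1$ yields Property~II. Thus the main theorem follows from the divisibility theorem.

\medskip
We turn to the divisibility theorem and use its notation. The \emph{tail} of a homomorphism $\alpha\colon F\to G$ is the pair consisting of the restriction of $\alpha$ to $\ker\deg$ and the map $f\mapsto\alpha(f)H$. The \emph{core} of $\alpha$ is the subgroup
\[
U=\{h\in H\;;\;h\in C(\alpha(\ker\deg))\text{ and }h^{\alpha(f)}\in H\text{ for all }f\in F\}.
\]
It is normalised by $\alpha(F)$ and centralised by $\alpha(\ker\deg)$, so $M$ acts on $U$. These notions come from \cite{KM17}. The next lemma is in \cite{Khud25}; we include the short proof.

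\begin{lemma}\label{tail}
The homomorphisms with the same tail as $\alpha$ are exactly the maps $f\mapsto\alpha(f)\delta(\deg f)$, where $\delta\colon M\to U$ is a crossed homomorphism.
\end{lemma}

\begin{proof}
Such maps are clearly homomorphisms with the right tail. Conversely, let $\beta$ have the same tail as $\alpha$, and put $d(f)=\alpha(f)^{-1}\beta(f)\in H$. Then
\[
d(ff')=d(f)^{\alpha(f')}d(f'),\qquad d(\ker\deg)=\{1\}.
\]
Taking $f\in\ker\deg$, we see that $d(f')$ depends only on $\deg f'$. Taking $f'\in\ker\deg$, we then see that $d(f)$ commutes with $\alpha(\ker\deg)$. Finally, $d(f)^{\alpha(f')}=d(ff')d(f')^{-1}\in H$ for all $f'$. So $d$ induces a crossed homomorphism $M\to U$.
\end{proof}

The essential point is the following lemma, which is proved in Section~4.

\begin{lemma}\label{key}
If a finite abelian $p$-group $M$ acts on a finite $p$-group $U$, then the number of crossed homomorphisms $M\to U$ is divisible by $\min(|M|,|U|)$.
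\end{lemma}

\begin{proof}[Proof of the divisibility theorem]
Properties I and II persist when $H$ is replaced by a subgroup and $M$ by a quotient. If $M$ is infinite, it maps onto $\Z$. If $M$ is finite, Sylow's theorem shows that $\GCD(H,|M|)$ is the least common multiple of the prime-power orders of subgroups of $H$ that divide $|M|$. So it suffices to prove that $|H|$ divides $|\Phi|$ in two cases:
\begin{itemize}
\item $M=\Z$;
\item $M$ and $H$ are finite $p$-groups and $|H|\le|M|$.
\end{itemize}
By Property II, $\Phi$ is a union of classes, each consisting of all homomorphisms with a given tail. By Property I, $H$ permutes these classes by conjugation. The stabiliser of the class of $\alpha$ is its core $U$. By Lemma~\ref{tail}, the union of the classes in this orbit has cardinality
\[
|H:U|\cdot(\text{the number of crossed homomorphisms }M\to U).
\]
In the first case, the second factor equals $|U|$, because a crossed homomorphism from $\Z$ is determined by its value at $1$, and this value is arbitrary. In the second case, this factor is a multiple of $|U|$ by Lemma~\ref{key}. So each orbit contributes a multiple of $|H|$.
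\end{proof}

\section{Counting sections}

Let $\Lambda$ be a free abelian group of finite rank $r\ge1$, and let $\pi\colon E\to\Lambda$ be an epimorphism whose kernel $H$ is a finite $p$-group. A \emph{section} is a homomorphism $s\colon\Lambda\to E$ with $\pi s=\mathrm{id}$. There are finitely many sections, and $H$ acts on them by conjugation.

Let $L$ be a subgroup of $\Lambda$, and let $N\subseteq H$ be a normal subgroup of $E$. The \emph{$(L,N)$-class} of a section $s$ consists of all sections $s'$ with
\[
s'(\lambda)N=s(\lambda)N\quad\text{for all }\lambda\in L.
\]
A set of sections is \emph{$(L,N)$-closed} if it is a union of $(L,N)$-classes and is invariant under conjugation by $H$.

\begin{proposition}
If $|\Lambda:L|=p^\ell$, then the cardinality of every $(L,N)$-closed set is divisible by
\[
D=\min(|H|,\ p^\ell|N|).
\]
\end{proposition}

\begin{proof}[Deduction of Lemma~\ref{key}]
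Write $M=\Lambda/L$ with $\Lambda$ as above, and take $E=\Lambda\ltimes U$, $H=U$, and $N=\{1\}$. The crossed homomorphisms $M\to U$ correspond to the sections $s$ with $s(\lambda)=\lambda$ for all $\lambda\in L$. These sections form one $(L,N)$-class. It is invariant under $U$, because $L$ is central in $E$.
\end{proof}

Only the case $N=\{1\}$ is used here, but the induction needs all $N$. It also needs $L$ to vary among subgroups of the same index, so that the isomorphism type of $\Lambda/L$ changes. The two are linked by counting the homomorphisms with image of order $p$ in two ways, by kernels and by images. This is in the spirit of P.~Hall's enumeration principle \cite{Hall34}. Discarding noncentral sections by passing to centralisers (Step~1 below) is a standard device in this subject; see \cite{AsYo93} and \cite{Khud25}.

\begin{proof}[Proof of the proposition]
Choose a basis $b_1,\dots,b_r$ of $\Lambda$ such that
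\[
L=\gp{p^{e_1}b_1,\dots,p^{e_r}b_r},\qquad e_1\le\dots\le e_r .
\]
Then $e=e_1$ is the largest integer with $L\subseteq p^e\Lambda$. We use induction on the quadruple
\[
(r,\ |H:N|,\ \ell,\ e),
\]
ordered lexicographically. Let $X$ be an $(L,N)$-closed set.

\medskip
\noindent{\bf Case 1: $e=0$.}
If $r=1$, then $L=\Lambda$ and $D=|N|$. Sections correspond to the elements of $\pi^{-1}(b_1)$, and $(L,N)$-classes correspond to cosets of $N$. So $D$ divides $|X|$.

Let $r>1$. Put $\Lambda_0=\gp{b_2,\dots,b_r}$ and $L_0=L\cap\Lambda_0$; then $|\Lambda_0:L_0|=p^\ell$. Take $y\in E$ for which the set $X_y=\{s\in X\;;\;s(b_1)=y\}$ is nonempty, and put
\[
E_0=C(y)\cap\pi^{-1}(\Lambda_0),\qquad H_0=C(y)\cap H,\qquad N_0=C(y)\cap N.
\]
The group $E_0$ maps onto $\Lambda_0$ with kernel $H_0$. Restriction to $\Lambda_0$ is a bijection from the sections with $s(b_1)=y$ onto the sections of $E_0\to\Lambda_0$. It carries $X_y$ onto an $(L_0,N_0)$-closed set. Since the rank has decreased, $|X_y|$ is divisible by $\min(|H_0|,p^\ell|N_0|)$.

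The sections in $X$ whose value at $b_1$ is $H$-conjugate to $y$ number $|H:H_0|\cdot|X_y|$. This is a multiple of $D$, because $|H:H_0|\ge|N:N_0|$. Summing over the $H$-conjugacy classes of the elements $y$ completes Case~1.

\medskip
\noindent{\bf Case 2: $e>0$.}
If $N=H$, then $X$ is also $(\Lambda,N)$-closed and $D=|H|$, so the induction hypothesis with $\Lambda$ in place of $L$ applies. Assume that $N\ne H$, and put
\[
K=\gp{p^{e-1}b_1,\ p^{e_2}b_2,\dots,p^{e_r}b_r}.
\]
Then
\begin{equation}\label{K}
|K:L|=p,\qquad|\Lambda:K|=p^{\ell-1},\qquad K\cap p^e\Lambda=L .
\end{equation}
Call a section $s$ \emph{central} if the image of $s(K)$ in $E/N$ lies in the centre of $E/N$. This property depends only on the $(K,N)$-class of $s$ and is preserved by conjugation.

\smallskip
\noindent{\bf Step 1.}
{\sl
\begin{itemize}
\item[\rm(i)] If $Y$ is a $(K,N)$-class of central sections, then $D$ divides $p|Y|$.
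\item[\rm(ii)] If $L'\subseteq K$, then the number of noncentral sections in any $(L',N)$-closed set is divisible by $D$.
\end{itemize}}

Let $Y$ be the $(K,N)$-class of a section $s$. Let $E_1\supseteq N$ be the subgroup of all elements of $E$ that commute with $s(K)$ modulo $N$, and put $H_1=E_1\cap H$. Since $\Lambda$ is abelian, every section in $Y$ has its image in $E_1$. The stabiliser of $Y$ in $H$ is $H_1$. So $Y$ is a $(K,N)$-closed set of sections of $E_1\to\Lambda$. We have $|H_1:N|\le|H:N|$, and $\ell$ has decreased. By induction, $|Y|$ is divisible by
\[
\min(|H_1|,\ p^{\ell-1}|N|).
\]
If $s$ is central, then $H_1=H$, and (i) follows. If $s$ is not central, then $H_1\ne H$, because $E=H\,s(\Lambda)$ and $s(\Lambda)\subseteq E_1$. In this case $|H:H_1|\ge p$, so the union of the $H$-conjugates of $Y$ has cardinality $|H:H_1|\cdot|Y|\equiv0\pmod D$. An $(L',N)$-closed set is also $(K,N)$-closed, so its noncentral sections form a disjoint union of such unions. This proves (ii).

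\smallskip
\noindent{\bf Step 2.}
We may assume that $X$ is the union of the $H$-conjugates of one $(L,N)$-class. If $X$ contains no central section, we are done by (ii). So let $s_0\in X$ be central. For any $L'\subseteq K$, the $(L',N)$-class of $s_0$ is invariant under $H$; denote it by $X(L')$. In particular, $X=X(L)$.

Let $Z$ be the intersection of $H/N$ with the centre of $E/N$. The central subgroup $s_0(K)N/N$ has index $p^{\ell-1}|H:N|$ in $E/N$. Hence $E$ acts on the nontrivial $p$-group $H/N$ through a finite $p$-group, and therefore $Z\ne\{1\}$.

Each central section $s$ determines a homomorphism
\[
\gamma_s\colon K\to Z,\qquad\gamma_s(\lambda)=s_0(\lambda)^{-1}s(\lambda)N .
\]
For $\gamma\in\Hom(K,Z)$, let $n(\gamma)$ be the number of central sections $s$ with $\gamma_s=\gamma$. If there are any, they form one $(K,N)$-class. So (i) gives
\begin{equation}\label{pn}
p\,n(\gamma)\equiv0\pmod D .
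\end{equation}

For each subgroup $L'$ of index $p$ in $K$, assertion (ii) gives
\begin{equation}\label{ker}
|X(L')|\equiv\sum_{\gamma\colon L'\subseteq\ker\gamma}n(\gamma)\pmod D .
\end{equation}

Next, let $P=N^+/N$ be a subgroup of order $p$ in $Z$. Then $N^+$ is normal in $E$. The $(K,N^+)$-class of $s_0$ is invariant under $H$, and it consists precisely of the central sections $s$ with $\gamma_s(K)\subseteq P$. Since $|H:N^+|<|H:N|$, the induction hypothesis shows that the cardinality of this class is divisible by $\min(|H|,p^{\ell-1}|N^+|)=D$. Thus,
\begin{equation}\label{im}
\sum_{\gamma\colon\gamma(K)\subseteq P}n(\gamma)\equiv0\pmod D .
\end{equation}

\smallskip
\noindent{\bf Step 3.}
Sum the right-hand side of \eqref{ker} over all $L'$, and sum the left-hand side of \eqref{im} over all $P$. A homomorphism $\gamma$ with image of order $p$ occurs exactly once in each of the two totals. A homomorphism with a larger image occurs in neither.

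The trivial homomorphism occurs $1+p+\dots+p^{r-1}$ times in the first total and $1+p+\dots+p^{d-1}$ times in the second, where $d\ge1$ is the rank of $Z$. These two multiplicities are congruent modulo $p$. By \eqref{pn}, the two totals are therefore congruent modulo $D$, and we obtain
\begin{equation}\label{sum}
\sum_{|K:L'|=p}|X(L')|\equiv0\pmod D .
\end{equation}

One term of this sum is $|X(L)|=|X|$. Every other subgroup $L'$ in \eqref{sum} also has index $p^\ell$ in $\Lambda$. By \eqref{K}, it is not contained in $p^e\Lambda$: otherwise it would lie in $L$ and hence coincide with $L$. So $L'$ has the same $r$, $|H:N|$, and $\ell$, but a smaller $e$. By induction, $D$ divides $|X(L')|$. Now \eqref{sum} shows that $D$ divides $|X|$.
\end{proof}

This completes the proofs of Lemma~\ref{key}, the divisibility theorem, and the main theorem.

\end{document}
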